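\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\BL}{\mathsf{BL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cto}{\xrightarrow{\;\mathrm{c}\;}}
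\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A short proof of the MFL of co-evolutionary networks]{A short proof of the mean field limit of\\ co-evolutionary signed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gkogkas, Kuehn and Xu described Kuramoto oscillators on co-evolving signed graphs by a generalized Vlasov equation. They proved that this equation is well-posed and is approximated by finite networks. We give a short self-contained proof of their theorem. The only estimate on the dynamics is one contraction bound. Convergence requires no stability estimate: each Picard iterate passes to the limit because it is built from finitely many integrations, and the iterates approach the solution at a rate independent of the size of the network. The proof lets the two discretization parameters tend to infinity in any manner. It also gives the limit of networks in which every edge adapts separately. An example shows that this limit can differ from the solution of the generalized Vlasov equation.
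\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider $N$ oscillators whose coupling graph changes in response to their phases:
\begin{align}
\dot\phi_i&=\omega_i(t)+\frac1N\sum_{j=1}^NW_{ij}(t)\,g(\phi_j-\phi_i),\label{net-a}\\
\dot W_{ij}&=-\varepsilon\bigl(W_{ij}+h(\phi_j-\phi_i)\bigr).\label{net-b}
\end{align}
The phases $\phi_i$ lie on the circle, and the weights $W_{ij}$ may have either sign. The frequencies $\omega_i$, the Lipschitz functions $g,h$ and the rate $\varepsilon>0$ are given. Solving the linear equation \eqref{net-b}, as in \cite{GKX}, gives the equivalent system
\begin{equation}\label{net-int}
\begin{split}
\phi_i(t)={}&\phi_i(0)+\int_0^t\omega_i(s)\rd s+\int_0^t\e^{-\varepsilon s}\frac1N\sum_{j}W_{ij}(0)\,g(\phi_j(s)-\phi_i(s))\rd s\\
&-\int_0^t\!\int_0^s\varepsilon\e^{-\varepsilon(s-\tau)}\frac1N\sum_{j}g(\phi_j(s)-\phi_i(s))\,h(\phi_j(\tau)-\phi_i(\tau))\rd\tau\rd s .
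\end{split}
\end{equation}
Our aim is a simpler proof of the theorem of Gkogkas, Kuehn and Xu on the mean field limit (MFL) of such systems. This is Theorem~A of \cite{GKX}, whose precise form is Theorems~4.2 and~5.6 there.

\subsection{Mean field limits on static and adaptive networks}
For all-to-all coupling, the MFL goes back to Braun and Hepp \cite{BH}, Dobrushin \cite{D} and Neunzert \cite{N}. Static heterogeneous graphs have been treated by means of graphons \cite{KM}, extended graphons \cite{JPS} and digraph measures \cite{KX}; see the survey \cite{AP}.

In \cite{GKX} the initial graph limit is a signed digraph measure, which may be singular and so can describe sparse graphs. The proof there uses one fixed point argument for a system of ordinary and measure differential equations, and a second for the Vlasov equation. It establishes continuous dependence successively for the characteristics, for their push-forward and for the solution, starting from a second order Gronwall inequality.

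The works closest to ours are those of Throm \cite{Th} and of Chaintron and Diez \cite{CD}. Both solve a single closed equation for the state of a particle as a function of its label and its initial data. This is the mean field characteristic flow presented by Golse \cite{G}, and also the formulation of Tanaka \cite{Ta,CDFM}. Throm allows nonlinear weight dynamics on graphons. For Lipschitz graphons he proves that the flow is Lipschitz in the label and in the initial measure, and deduces a Dobrushin estimate; a further argument treats other graphons. Chaintron and Diez allow noise, and encode the graph by a digraph measure on the space of labels and inputs. Their abstract MFL follows from a contraction and two Gronwall estimates, under Lipschitz hypotheses on the dependence on the input and on the graph parameter. Other adaptive models and graph topologies are studied in \cite{Z,A,CP}.

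\subsection{Highlights of the argument}
We take the closed equation from \cite{G,Ta,Th,CD} and the elimination of the weights from \cite{GKX}. The simplification lies in the passage to the limit, where we \emph{omit the stability estimates altogether}. We use instead that integration preserves \emph{continuous convergence}, the property that $f_k(p_k)\to f(p)$ whenever $p_k\to p$. This one observation handles the frequencies, the graphs and the initial distributions together, and it also proves that the limit is continuous in the vertex. The signs and the sparsity of the graph play no part in it.

In particular, no Lipschitz dependence on the label is needed. Such dependence is false under the hypotheses of \cite{GKX}: for $g=0$ and a merely continuous frequency $\omega(x)$, the flow is $\theta+t\omega(x)$.

The tools are classical. The weighted metric is Bielecki's \cite{B}. Taking limits along successive approximations is a textbook way to treat ODEs with parameters \cite{CL}. General forms of our integration lemma are due to Langen \cite{L} and Serfozo \cite{S}. We prove the versions that we need, and use no result of the papers cited above.

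\subsection{Main results and outline of the proof}
Informally, we prove the following.

\begin{theoremA}
For bounded measurable data, the generalized Vlasov equation has exactly one solution on every finite time interval. If the data are continuous in the vertex, then so is the solution, and it is the uniform weak limit of the empirical distributions of the discretized networks. The empirical measures of \eqref{net-a}--\eqref{net-b} also converge, to a uniquely determined limit, when the initial graphs and the initial empirical measures converge.
\end{theoremA}

Theorems~\ref{thm-VE} and~\ref{thm-approx} are the precise forms of the first two assertions, and contain \cite[Theorems~4.2 and~5.6]{GKX}. Theorem~\ref{thm-network} is the last assertion. The proof has three steps.
\smallskip

\noindent\underline{Step I.} Solve \eqref{net-int} on an arbitrary compact space of labels by one contraction (Theorem~\ref{thm-exist}).
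\smallskip

\noindent\underline{Step II.} Pass to the limit in each Picard iterate, and hence in the solution (Theorem~\ref{thm-conv}).
\smallskip

\noindent\underline{Step III.} Recognize the Vlasov equation and the finite systems as instances of this one equation.

\subsection{Organization of the paper}
Section~\ref{sect-prelim} contains the integration lemma. Sections~\ref{sect-network}--\ref{sect-approx} state the results and construct the discretizations. Section~\ref{sect-example} gives an example, Section~\ref{sect-proof} the proofs, and Section~\ref{sect-discussion} some closing remarks.

\section{Preliminaries}\label{sect-prelim}

Fix $T>0$ and put $\cI=[0,T]$. The circle $\T=\R/\mathbb Z$ carries its usual metric $d_\T\le1/2$, and equations for phases are read modulo $1$. The letters $P,Y,Z$ denote compact metric spaces.

Let $\cM(Y)$ be the finite signed Borel measures on $Y$, and $\cM_+(Y)$ the positive ones. Put $\|\mu\|_\TV=|\mu|(Y)$ and
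\[
\BL(f)=\|f\|_\infty+\Lip(f),\qquad d_\BL(\mu,\mu')=\sup_{\BL(f)\le1}\int f\rd(\mu-\mu').
\]
We write $\mu_k\wto\mu$ if $\sup_k\|\mu_k\|_\TV<\infty$ and $\int f\rd\mu_k\to\int f\rd\mu$ for all $f\in\cC(Y)$. For sequences bounded in total variation this is equivalent to $d_\BL(\mu_k,\mu)\to0$. Indeed, Lipschitz functions are dense in $\cC(Y)$, and $\{\BL(f)\le1\}$ is compact by the Arzel\`a--Ascoli theorem.

Let $\cB(P,\cM(Y))$ consist of the families $\xi=(\xi^p)_{p\in P}$ such that $p\mapsto\xi^p(B)$ is Borel for each Borel set $B$, and $\|\xi\|\coloneqq\sup_p\|\xi^p\|_\TV<\infty$. Those which are $d_\BL$-continuous in $p$ form $\cC(P,\cM(Y))$. Put $d_{\infty,\BL}(\xi,\zeta)=\sup_pd_\BL(\xi^p,\zeta^p)$. Integrating a bounded Borel function against such a family gives a Borel function of the remaining variables, by the monotone class theorem. The positive and negative parts of $\xi$ are again such families, since $(\xi^p)^+(B)=\sup_C\xi^p(B\cap C)$, with $C$ ranging over a countable algebra that generates the Borel sets.

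\begin{definition}
Maps $f_k$ from $P$ to a metric space \emph{converge continuously} to $f$, written $f_k\cto f$, if $f_k(p_k)\to f(p)$ whenever $p_k\to p$. For families of measures we use the metric $d_\BL$ and also require $\sup_k\|\xi_k\|<\infty$. Under this bound, $\xi_k\cto\xi$ means that $\xi_k^{p_k}\wto\xi^p$ whenever $p_k\to p$.
\end{definition}

\begin{lemma}\label{lem-c}
\textup{(i)} $f_k\cto f$ if and only if $f$ is continuous and $f_k\to f$ uniformly.

\textup{(ii)} Let $f_k\colon P\times Y\to\R$ be bounded Borel functions with $f_k\cto f$, and let $\xi_k\cto\xi$ in $\cB(P,\cM(Y))$. Then, as functions of $p$,
\[
\int_Yf_k(p,y)\rd\xi_k^p(y)\cto\int_Yf(p,y)\rd\xi^p(y).
\]
\end{lemma}

\begin{proof}
(i) The ``if'' part is the triangle inequality. Suppose $f_k\cto f$. Then $f_{k_j}(p_j)\to f(p)$ whenever $p_j\to p$ and $k_1<k_2<\cdots$, as one sees by filling the gaps in the sequence with $p$. Given $p_j\to p$, pointwise convergence lets us choose the $k_j$ so that $d(f_{k_j}(p_j),f(p_j))\to0$. Hence $f$ is continuous. If the convergence were not uniform, compactness would give $k_1<k_2<\cdots$ and $p_j\to p$ with $d(f_{k_j}(p_j),f(p_j))\ge\delta>0$, although both points tend to $f(p)$.

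(ii) Let $p_k\to p$. By (i), $f(p,\cdot)$ is continuous and is the uniform limit of $f_k(p_k,\cdot)$. So the difference of the integrals at $p_k$ and at $p$ is at most
\[
\|\xi_k\|\,\|f_k(p_k,\cdot)-f(p,\cdot)\|_\infty+\Bigl|\int f(p,\cdot)\rd(\xi_k^{p_k}-\xi^p)\Bigr|\longrightarrow0.\qedhere
\]
\end{proof}

Part (ii) applies in particular when the measures are independent of some or all of the variables in $p$.

\section{Co-evolutionary Kuramoto network on a space of labels}\label{sect-network}

The assumptions $\mathbf{(A1)}$--$\mathbf{(A5)}$ below are always in force. The primed ones are used only where stated.
\begin{itemize}
\item[$\mathbf{(A1)}$] The vertex space $X$ is an infinite compact metric space with a Borel probability measure $\lambda$.
\item[$\mathbf{(A2)}$] $g\colon\T\to\R$ satisfies $\BL(g)<\infty$.
\item[$\mathbf{(A3)}$] $h\colon\T\to\R$ satisfies $\BL(h)<\infty$.
\item[$\mathbf{(A4)}$] The frequency $\omega\colon\cI\times X\to\R$ is bounded and Borel.
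\item[$\mathbf{(A5)}$] The initial graph is a \emph{signed digraph measure} $\eta_0\in\cB(X,\cM(X))$.
\item[$\mathbf{(A4)'}$] $\omega(t,\cdot)$ is continuous for every $t$.
\item[$\mathbf{(A5)'}$] $\eta_0\in\cC(X,\cM(X))$.
\end{itemize}
These cover the setting of \cite{GKX}, where $X\subseteq\R^r$ has unit Lebesgue measure, $\omega$ is continuous in $t$ and tacitly measurable in $x$, and $\eta_0$ is continuous. Note that $\mathbf{(A5)'}$ is weaker than continuity in total variation.

We also fix a continuous kernel $\kappa\colon\cI^3\to\R$. Equation \eqref{net-int} has $\kappa(t,s,\tau)=\varepsilon\e^{-\varepsilon(s-\tau)}$, whereas the integral equations of \cite{GKX} are printed with $\varepsilon\e^{-\varepsilon(t-\tau)}$. A general $\kappa$ covers both.

\emph{Data} on a label space $Z$ consist of a Borel map $\Theta\colon\cI\times Z\to\T$, a family $\alpha\in\cB(Z,\cM(Z))$ and a measure $\beta\in\cM(Z^2)$. They describe the uncoupled motion, the initial graph and the adaptation, respectively. For a Borel map $\Phi\colon\cI\times Z\to\T$, put
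\begin{align*}
G[\Phi](s,z)&=\int_Zg\bigl(\Phi(s,z')-\Phi(s,z)\bigr)\rd\alpha^z(z'),\\
H[\Phi](s,\tau,z)&=\int_{Z^2}g\bigl(\Phi(s,z')-\Phi(s,z)\bigr)\,h\bigl(\Phi(\tau,z'')-\Phi(\tau,z)\bigr)\rd\beta(z',z''),
\end{align*}
and
\begin{equation}\label{operator}
\begin{split}
(\cA\Phi)(t,z)={}&\Theta(t,z)+\int_0^t\e^{-\varepsilon s}G[\Phi](s,z)\rd s\\
&-\int_0^t\!\int_0^s\kappa(t,s,\tau)H[\Phi](s,\tau,z)\rd\tau\rd s.
\end{split}
\end{equation}
A \emph{solution} for these data is a Borel map with $\Phi=\cA\Phi$. For instance, \eqref{net-int} is the case $Z=\{1,\dots,N\}$, $\alpha^i=\frac1N\sum_jW_{ij}(0)\delta_j$ and $\beta=\frac1N\sum_j\delta_{(j,j)}$.

\begin{theorem}\label{thm-exist}
For any data there is exactly one solution $\Phi$. If $\|\alpha\|\le M$ and $\|\beta\|_\TV\le M$, then the Picard iterates of the zero map satisfy
\begin{equation}\label{picard}
\sup_{\cI\times Z}d_\T(\cA^j0,\Phi)\le C2^{-j},\qquad j\ge0,
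\end{equation}
where $C$ depends only on $M,T,g,h$ and $\kappa$.
\end{theorem}

\begin{theorem}\label{thm-conv}
Let $\Phi_k$ and $\Phi$ be the solutions for data $(\Theta_k,\alpha_k,\beta_k)$ and $(\Theta,\alpha,\beta)$ on $Z$. If $\Theta_k\cto\Theta$, $\alpha_k\cto\alpha$ and $\beta_k\wto\beta$, then $\Phi_k\cto\Phi$.
\end{theorem}

Both theorems are proved in Section~\ref{proof-3}.

\section{Generalized Vlasov equation}\label{sect-VE}

Let $\cB_\infty$ be the set of $\xi\in\cB(X,\cM_+(\T))$ with $\int_X\xi^x(\T)\rd\lambda(x)=1$, and $\cC_\infty$ the set of its continuous elements. Both carry the metric $d_{\infty,\BL}$. For $\nu\in\cC(\cI,\cB_\infty)$ and $f\in\{g,h\}$, write
\[
f_\nu(s,y,\phi)=\int_\T f(\psi-\phi)\rd\nu_s^y(\psi).
\]
The \emph{equation of characteristics} at the vertex $x$, with initial phase $\theta$, is
\begin{equation}\label{char}
\begin{split}
\phi(t)={}&\theta+\int_0^t\omega(s,x)\rd s+\int_0^t\e^{-\varepsilon s}\int_Xg_\nu(s,y,\phi(s))\rd\eta_0^x(y)\rd s\\
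&-\int_0^t\!\int_0^s\kappa(t,s,\tau)\int_Xg_\nu(s,y,\phi(s))\,h_\nu(\tau,y,\phi(\tau))\rd\lambda(y)\rd\tau\rd s.
\end{split}
\end{equation}

\begin{proposition}\label{prop-char}
For each $(x,\theta)$, equation \eqref{char} has exactly one solution $\phi(t)=\cS_t^x[\nu](\theta)$. It is a Borel function of $(t,x,\theta)$.
\end{proposition}

The \emph{generalized Vlasov equation} of \cite{GKX} is
\begin{equation}\label{VE}
\nu_t^x=\nu_0^x\circ\bigl(\cS_t^x[\nu]\bigr)^{-1},\qquad t\in\cI,\ x\in X.
\end{equation}
To solve it we label an oscillator by $z=(x,\theta)\in Z=X\times\T$. With $\sigma^y=\delta_y\otimes\nu_0^y\in\cM_+(Z)$, the relevant data are
\begin{equation}\label{data}
\begin{gathered}
\Theta(t,z)=\theta+\int_0^t\omega(s,x)\rd s,\\
\alpha^z=\int_X\sigma^y\rd\eta_0^x(y),\qquad\beta=\int_X\sigma^y\otimes\sigma^y\rd\lambda(y).
\end{gathered}
\end{equation}
They satisfy $\|\alpha\|\le\|\eta_0\|\|\nu_0\|$ and $\|\beta\|_\TV\le\|\nu_0\|^2$.

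\begin{theorem}\label{thm-VE}
For every $\nu_0\in\cB_\infty$, equation \eqref{VE} has exactly one solution $\nu\in\cC(\cI,\cB_\infty)$. If $\mathbf{(A4)'}$ and $\mathbf{(A5)'}$ hold and $\nu_0\in\cC_\infty$, then $\nu\in\cC(\cI,\cC_\infty)$.
\end{theorem}

\begin{remark}
Condition $\mathbf{(A4)'}$ is not listed in \cite[Theorem~4.2]{GKX}, but the proof of continuity there uses it. It cannot be dropped: for $g=0$, $\nu_0^x=\delta_0$ and $\omega=\omega(x)$, the solution is $\nu_t^x=\delta_{t\omega(x)}$.
\end{remark}

\begin{proposition}\label{prop-dep}
Assume $\mathbf{(A4)'}$, $\mathbf{(A5)'}$ and $\nu_0\in\cC_\infty$. Let $\nu_k$ solve \eqref{VE} with Borel frequencies $\omega_k$, signed digraph measures $\eta_{k,0}$ and initial values $\nu_{k,0}\in\cB_\infty$. Suppose that $\sup_k(\|\omega_k\|_\infty+\|\eta_{k,0}\|)<\infty$, that $\omega_k(t,\cdot)\to\omega(t,\cdot)$ uniformly for each $t$, and that
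\[
d_{\infty,\BL}(\eta_{k,0},\eta_0)+d_{\infty,\BL}(\nu_{k,0},\nu_0)\to0.
\]
Then $\sup_{t\in\cI}d_{\infty,\BL}(\nu_{k,t},\nu_t)\to0$.
\end{proposition}

The proofs are in Section~\ref{proof-4}.

\section{Approximation by finite networks}\label{sect-approx}

In this section we assume $\mathbf{(A4)'}$, $\mathbf{(A5)'}$ and $\nu_0\in\cC_\infty$. The discretization is that of \cite{GKX}.

Take any Borel partitions $\{A_i^m\}_{1\le i\le m}$ of $X$ whose largest diameter tends to $0$ as $m\to\infty$, and points $x_i^m\in A_i^m$. Such partitions exist: fix a dense sequence of distinct points, and assign each $x\in X$ to the nearest of the first $m$, breaking ties by the least index. Let $\lambda_{m,i}$ be the normalized restriction of $\lambda$ to $A_i^m$, or $\delta_{x_i^m}$ if $\lambda(A_i^m)=0$. Put
\[
a_{m,i}=\int\nu_0^x(\T)\rd\lambda_{m,i}(x),\qquad b^\pm_{m,i}=\int(\eta_0^x)^\pm(X)\rd\lambda_{m,i}(x).
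\]
Take atoms $\varphi_{ij}\in\T$ and $y_{ij}^\pm\in X$ for $i\le m$ and $j\le n$; they may depend on $(m,n)$. For $x\in A_i^m$ set $\omega^m(t,x)=\omega(t,x_i^m)$ and
\[
(\nu_0^{m,n})^x=\frac{a_{m,i}}n\sum_{j=1}^n\delta_{\varphi_{ij}},\qquad
(\eta_0^{m,n})^x=\frac1n\sum_{j=1}^n\bigl(b^+_{m,i}\delta_{y^+_{ij}}-b^-_{m,i}\delta_{y^-_{ij}}\bigr).
\]
Then $\nu_0^{m,n}\in\cB_\infty$ and $\|\eta_0^{m,n}\|\le\|\eta_0\|$. Denote the initial error by
\[
E_{m,n}=d_{\infty,\BL}(\nu_0^{m,n},\nu_0)+d_{\infty,\BL}(\eta_0^{m,n},\eta_0).
\]

\begin{lemma}\label{lem-atoms}
The atoms can be chosen so that $E_{m,n}\to0$ as $\min\{m,n\}\to\infty$.
\end{lemma}

\begin{proof}
Cut $Y$ into finitely many nonempty Borel sets $B_1,\dots,B_q$ of diameter at most $\delta$. Given a probability measure $\mu$, repeat one point of each $B_l$ exactly $\lfloor n\mu(B_l)\rfloor$ times, and add fewer than $q$ arbitrary points to reach $n$. The empirical measure of these points is within $\delta+2q/n$ of $\mu$ in $d_\BL$. Since $\delta$ is arbitrary, there are numbers $r_n\to0$, depending only on $Y$, such that every $\mu\in\cM_+(Y)$ is within $r_n\mu(Y)$ of some measure $\frac{\mu(Y)}n\sum_{j=1}^n\delta_{y_j}$.

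Let $(\xi,Y)$ be $(\nu_0,\T)$ or $(\eta_0,X)$, and apply this to $\mu_i^\pm=\int(\xi^x)^\pm\rd\lambda_{m,i}(x)$. These measures have the prescribed masses, and $\mu_i^+-\mu_i^-$ is an average of $\xi$ over $A_i^m$. The resulting error is therefore at most
\[
r_n\|\xi\|+\max_i\sup_{x,x'\in A_i^m}d_\BL(\xi^x,\xi^{x'}),
\]
which tends to $0$ because $\xi$ is uniformly continuous.
\end{proof}

Let $w_{ip}$ be the mass that $(\eta_0^{m,n})^x$ gives to $A_p^m$ when $x\in A_i^m$. For $f\in\{g,h\}$, abbreviate
\[
f_{ij,p}(s)=\frac{a_{m,p}}n\sum_{\ell=1}^nf\bigl(\phi_{p\ell}(s)-\phi_{ij}(s)\bigr).
\]
With the atoms $y^\pm_{ij}$ grouped by cells, the system of $mn$ oscillators in \cite[Section~5]{GKX} reads
\begin{equation}\label{lattice}
\begin{split}
\phi_{ij}(t)={}&\varphi_{ij}+\int_0^t\omega(s,x_i^m)\rd s+\int_0^t\e^{-\varepsilon s}\sum_{p=1}^mw_{ip}\,g_{ij,p}(s)\rd s\\
&-\int_0^t\!\int_0^s\kappa(t,s,\tau)\sum_{p=1}^m\lambda(A_p^m)\,g_{ij,p}(s)\,h_{ij,p}(\tau)\rd\tau\rd s.
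\end{split}
\end{equation}
Its empirical distribution is
\[
(\nu_t^{m,n})^x=\frac{a_{m,i}}n\sum_{j=1}^n\delta_{\phi_{ij}(t)},\qquad x\in A_i^m.
\]

\begin{theorem}\label{thm-approx}
System \eqref{lattice} has exactly one solution. Let $\nu$ solve \eqref{VE}, and put $D_{m,n}=\sup_{t\in\cI}d_{\infty,\BL}(\nu_t^{m,n},\nu_t)$. Then $D_{m,n}\to0$ along every sequence of pairs $(m,n)$ on which $m\to\infty$ and $E_{m,n}\to0$. In particular:
\begin{enumerate}
\item[\textup{(i)}] for the atoms of Lemma~\ref{lem-atoms}, $D_{m,n}\to0$ as $\min\{m,n\}\to\infty$;
\item[\textup{(ii)}] for any atoms with $\lim_m\limsup_nE_{m,n}=0$, we have $\lim_m\limsup_nD_{m,n}=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~5.6 of \cite{GKX} displays only the limit in $n$. The limit in $m$ is needed already at $t=0$, and the proof there concludes with the iterated limit. This is (ii), where we write an upper limit because nothing forces the discretizations to converge for fixed $m$. Integrating over $x$ shows that the total empirical measures converge to $\int_X\nu_t^x\rd\lambda(x)$, uniformly in $t$.
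\end{remark}

From now on in this section let $\kappa=\varepsilon\e^{-\varepsilon(s-\tau)}$. If $n=1$, $a_{m,i}=1$ and $\lambda(A_i^m)=1/m$, then \eqref{lattice} is \eqref{net-int} with $N=m$ and $W_{ip}(0)=Nw_{ip}$. For $n>1$, the weights in \eqref{lattice} adapt to averages over cells, whereas each edge in \eqref{net-b} adapts separately. The next theorem treats \eqref{net-a}--\eqref{net-b} directly.

For each $N$, place the oscillators at distinct vertices $x_{N,i}\in X$, and let $\omega_i=\omega(\cdot,x_{N,i})$. On $Z=X\times\T$ put
\[
z_{N,i}=(x_{N,i},\phi_i(0)),\qquad\mu_N=\frac1N\sum_j\delta_{z_{N,j}},\qquad\alpha_{N,i}=\frac1N\sum_jW_{ij}(0)\,\delta_{z_{N,j}}.
\]
Write $\Delta\mu$ for the image of a measure $\mu$ under $z\mapsto(z,z)$.

\begin{theorem}\label{thm-network}
Suppose that $\sup_{N,i}\|\alpha_{N,i}\|_\TV<\infty$, that $\mu_N\wto\mu$, and that $\max_id_\BL(\alpha_{N,i},\alpha^{z_{N,i}})\to0$ for some $\alpha\in\cC(Z,\cM(Z))$. Let $\Phi$ be the solution for the data $(\Theta,\alpha,\Delta\mu)$, with $\Theta$ as in \eqref{data}. Then the solutions of \eqref{net-a}--\eqref{net-b} satisfy
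\[
\lim_{N\to\infty}\sup_{t\in\cI}d_\BL\Bigl(\frac1N\sum_{i=1}^N\delta_{\phi_i(t)},\ \mu\circ\Phi(t,\cdot)^{-1}\Bigr)=0.
\]
\end{theorem}

Both theorems are proved in Section~\ref{proof-5}.

\section{An example: a model with four clusters}\label{sect-example}

Suppose that in Theorem~\ref{thm-network} we have $\mu=\int_X\sigma^y\rd\lambda(y)$ and that $\alpha$ is given by \eqref{data}. If every $\nu_0^x$ is a Dirac measure, then $\Delta\mu$ is the measure $\beta$ of \eqref{data}. The network then converges to $\int_X\nu_t^x\rd\lambda(x)$, where $\nu$ solves \eqref{VE}. For other initial distributions the two limits can differ, which is why we state two theorems.

Take $X=[0,1]$ with Lebesgue measure, $\omega=0$, $\eta_0=0$ and $g(u)=h(u)=\sin2\pi u$. Let every $\nu_0^x$ be the uniform distribution $\nu_*$ on $\{0,\frac14,\frac12,\frac34\}$. Since $\int g(\psi-\phi)\rd\nu_*(\psi)=0$ for all $\phi$, the solution of \eqref{VE} is constant in time.

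Now let $N$ be a multiple of $4$, and take $x_{N,i}=i/N$, $\phi_i(0)=i/4$ and $W_{ij}(0)=0$. Then $\mu_N\wto\lambda\otimes\nu_*$. Since $\frac1N\sum_j\sin^2(2\pi(j-i)/4)=\frac12$, the solution of \eqref{net-a}--\eqref{net-b} is
\[
\phi_i(t)=\frac i4-\frac12\int_0^t(1-\e^{-\varepsilon s})\rd s,\qquad W_{ij}(t)=-(1-\e^{-\varepsilon t})\sin\frac{2\pi(j-i)}4.
\]
Its empirical measure is a rotation of $\nu_*$ that does not depend on $N$, and it differs from $\nu_*$ for all small $t>0$.

\section{Proofs of the main results}\label{sect-proof}

\subsection{Proofs of Theorems~\ref{thm-exist} and~\ref{thm-conv}}\label{proof-3}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
Let $L=2M\,\BL(g)\bigl(1+T\|\kappa\|_\infty\BL(h)\bigr)$. The Borel maps $\cI\times Z\to\T$ form a complete metric space of diameter at most $1/2$ under
\[
\rho(\Phi,\Psi)=\sup_{t,z}\e^{-2Lt}d_\T\bigl(\Phi(t,z),\Psi(t,z)\bigr),
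\]
and $\cA$ maps this space into itself. Let $\tau\le s$. When $\Phi$ is replaced by $\Psi$, each argument of $g$ and of $h$ moves by at most $2\e^{2Ls}\rho$, where $\rho=\rho(\Phi,\Psi)$. Hence
\begin{equation}\label{lip}
\begin{split}
|G[\Phi]-G[\Psi]|(s,z)&\le2M\,\BL(g)\,\e^{2Ls}\rho,\\
|H[\Phi]-H[\Psi]|(s,\tau,z)&\le2M\,\BL(g)\,\BL(h)\,\e^{2Ls}\rho.
\end{split}
\end{equation}
Inserting these bounds in \eqref{operator} gives
\[
d_\T\bigl((\cA\Phi)(t,z),(\cA\Psi)(t,z)\bigr)\le L\rho\int_0^t\e^{2Ls}\rd s\le\tfrac12\e^{2Lt}\rho.
\]
So $\cA$ is a contraction with constant $1/2$. It has a unique fixed point, and \eqref{picard} holds with $C=\e^{2LT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
One bound $M$ serves for all the data. Let $\cA_k,G_k,H_k$ belong to the $k$-th data. We claim that, for Borel maps,
\begin{equation}\label{claim}
\Psi_k\cto\Psi\quad\Longrightarrow\quad\cA_k\Psi_k\cto\cA\Psi.
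\end{equation}
Fix $s$ and $\tau$. As $g$ and $h$ are continuous, the integrands defining $G_k[\Psi_k]$ and $H_k[\Psi_k]$ converge continuously in $(z,z')$ and in $(z,z',z'')$. So if $(t_k,z_k)\to(t,z)$, Lemma~\ref{lem-c}(ii) gives
\[
G_k[\Psi_k](s,z_k)\to G[\Psi](s,z),\qquad H_k[\Psi_k](s,\tau,z_k)\to H[\Psi](s,\tau,z).
\]
These quantities are uniformly bounded and $\kappa$ is continuous. Dominated convergence in \eqref{operator} now proves \eqref{claim}.

By induction, $\cA_k^j0\cto\cA^j0$ for every $j$. Together with \eqref{picard}, this gives
\[
\limsup_{k\to\infty}d_\T\bigl(\Phi_k(t_k,z_k),\Phi(t,z)\bigr)\le2C2^{-j}.
\]
Let $j\to\infty$.
\end{proof}

\subsection{Proofs of the results of Section~\ref{sect-VE}}\label{proof-4}

\begin{proof}[Proof of Proposition~\ref{prop-char}]
Continuity in time gives $K=\sup_s\|\nu_s\|<\infty$. For $f\in\{g,h\}$, the function $f_\nu$ is continuous in $(s,\phi)$ and Borel in $y$, hence jointly Borel, and $\BL(f_\nu(s,y,\cdot))\le K\,\BL(f)$. So the two integrals over $X$ in \eqref{char} obey \eqref{lip} with $M=\max\{K\|\eta_0\|,K^2\}$. For each $(x,\theta)$, the right side of \eqref{char} is therefore a contraction on Borel maps $\cI\to\T$, as above. The iterates of $0$ are Borel in $(t,x,\theta)$, and so is their limit.
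\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-VE} and Proposition~\ref{prop-dep}]
\emph{Step 1. Existence and uniqueness.} Use the data \eqref{data}. Suppose that a Borel map $\Phi$ and a family $\nu$ are related by
\begin{equation}\label{push}
\nu_t^x=\nu_0^x\circ\Phi(t,x,\cdot)^{-1}.
\end{equation}
By the definition of the image measure, for $z=(x,\theta)$,
\begin{align*}
G[\Phi](s,z)&=\int_Xg_\nu(s,y,\Phi(s,z))\rd\eta_0^x(y),\\
H[\Phi](s,\tau,z)&=\int_Xg_\nu(s,y,\Phi(s,z))\,h_\nu(\tau,y,\Phi(\tau,z))\rd\lambda(y).
\end{align*}
Thus, given \eqref{push}, the equation $\Phi=\cA\Phi$ says exactly that every $\Phi(\cdot,z)$ solves \eqref{char}.

Let $\Phi$ be the solution from Theorem~\ref{thm-exist}, and define $\nu$ by \eqref{push}. Each fibre keeps its mass, so $\nu_t\in\cB_\infty$. Moreover,
\[
d_{\infty,\BL}(\nu_t,\nu_{t'})\le\|\nu_0\|\sup_zd_\T\bigl(\Phi(t,z),\Phi(t',z)\bigr)\to0\qquad\text{as }t'\to t,
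\]
because $\omega$, $G[\Phi]$ and $H[\Phi]$ are bounded and $\kappa$ is uniformly continuous. Hence $\nu\in\cC(\cI,\cB_\infty)$ and $\Phi=\cS[\nu]$, so $\nu$ solves \eqref{VE}. If $\tilde\nu$ is any solution of \eqref{VE}, then $\cS[\tilde\nu]$ and $\tilde\nu$ are related by \eqref{push}. So $\cS[\tilde\nu]$ is a fixed point of $\cA$, and therefore $\cS[\tilde\nu]=\Phi$ and $\tilde\nu=\nu$.
\smallskip

\emph{Step 2. Continuity and convergence.} Under the hypotheses of Proposition~\ref{prop-dep}, form the data $(\Theta_k,\alpha_k,\beta_k)$ as in \eqref{data}, with solutions $\Phi_k$. Testing with the constant $1$ shows that $\sup_k\|\nu_{k,0}\|<\infty$. By Lemma~\ref{lem-c}(i), we have $\nu_{k,0}\cto\nu_0$, $\eta_{k,0}\cto\eta_0$, and $\omega_k(s,\cdot)\cto\omega(s,\cdot)$ for each $s$. Dominated convergence gives $\Theta_k\cto\Theta$. For $f\in\cC(Z)$ and $F\in\cC(Z^2)$,
\begin{align*}
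\int f\rd\alpha_k^{(x,\theta)}&=\int_X\int_\T f(y,\psi)\rd\nu_{k,0}^y(\psi)\rd\eta_{k,0}^x(y),\\
\int F\rd\beta_k&=\int_X\int_\T\int_\T F\bigl((y,\psi),(y,\psi')\bigr)\rd\nu_{k,0}^y(\psi')\rd\nu_{k,0}^y(\psi)\rd\lambda(y).
\end{align*}
Applying Lemma~\ref{lem-c}(ii) to each integral, from the inside out, gives $\alpha_k\cto\alpha$ and $\beta_k\wto\beta$. So $\Phi_k\cto\Phi$ by Theorem~\ref{thm-conv}. For $f\in\cC(\T)$, Lemma~\ref{lem-c}(ii) then gives, as functions of $(t,x)$,
\[
\int f\rd\nu_{k,t}^x=\int_\T f\bigl(\Phi_k(t,x,\theta)\bigr)\rd\nu_{k,0}^x(\theta)\cto\int f\rd\nu_t^x.
\]
Thus $\nu_k\cto\nu$ on $\cI\times X$. By Lemma~\ref{lem-c}(i), the convergence is uniform in $d_\BL$ and the limit is continuous. This proves Proposition~\ref{prop-dep}. Taking the constant sequence of data proves the last assertion of Theorem~\ref{thm-VE}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-approx} and~\ref{thm-network}}\label{proof-5}

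\begin{proof}[Proof of Theorem~\ref{thm-approx}]
System \eqref{lattice} is the equation $\Phi=\cA\Phi$ on the finite set of pairs $(i,j)$, with
\[
\alpha^{(i,j)}=\sum_{p,\ell}\frac{w_{ip}a_{m,p}}n\,\delta_{(p,\ell)},\qquad
\beta=\sum_{p,\ell,\ell'}\frac{\lambda(A_p^m)a_{m,p}^2}{n^2}\,\delta_{((p,\ell),(p,\ell'))}.
\]
By Theorem~\ref{thm-exist} it has exactly one solution. This solution is continuous in $t$, so $\nu^{m,n}\in\cC(\cI,\cB_\infty)$.

For $y\in A_p^m$ we have $f_{\nu^{m,n}}(s,y,\phi_{ij}(s))=f_{ij,p}(s)$. So for $x\in A_i^m$, equation \eqref{lattice} is \eqref{char} with $\omega^m,\eta_0^{m,n},\nu^{m,n},\varphi_{ij}$ in place of $\omega,\eta_0,\nu,\theta$. The corresponding map $\cS_t^x[\nu^{m,n}]$ thus sends $\varphi_{ij}$ to $\phi_{ij}(t)$. In other words, $\nu^{m,n}$ solves \eqref{VE} for the discretized data.

Now $\|\omega^m\|_\infty\le\|\omega\|_\infty$ and $\|\eta_0^{m,n}\|\le\|\eta_0\|$, while $\omega^m(t,\cdot)\to\omega(t,\cdot)$ uniformly by $\mathbf{(A4)'}$. So Proposition~\ref{prop-dep} applies along every sequence with $m\to\infty$ and $E_{m,n}\to0$, and gives $D_{m,n}\to0$. This implies (i). If (ii) failed, we could choose such a sequence with $D_{m,n}$ bounded away from $0$, which is impossible.
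\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-network}]
Put $\alpha_N^z=\alpha_{N,i}$ if $z=z_{N,i}$, and $\alpha_N^z=\alpha^z$ for all other $z$. Then $\alpha_N\cto\alpha$ by Lemma~\ref{lem-c}(i). Also $\Delta\mu_N\wto\Delta\mu$, and $\Theta$ is continuous by $\mathbf{(A4)'}$. By Theorem~\ref{thm-conv}, the solutions $\Phi_N$ for the data $(\Theta,\alpha_N,\Delta\mu_N)$ satisfy $\Phi_N\cto\Phi$.

The paths $\Phi_N(\cdot,z_{N,i})$ solve \eqref{net-int}, which has only one solution by Theorem~\ref{thm-exist}. So they are the $\phi_i$. For $f\in\cC(\T)$, Lemma~\ref{lem-c}(ii) gives, as functions of $t$,
\[
\frac1N\sum_if(\phi_i(t))=\int_Zf(\Phi_N(t,z))\rd\mu_N(z)\cto\int_Zf(\Phi(t,z))\rd\mu(z).
\]
The empirical measures thus converge continuously on $\cI$, and Lemma~\ref{lem-c}(i) completes the proof.
\end{proof}

\section{Discussion and outlook}\label{sect-discussion}

\subsection{The two memory terms}
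The measure $\beta$ in \eqref{data} samples the phases at the times $s$ and $\tau$ independently within a fibre. This is why \eqref{VE} closes in terms of the distributions $\nu_t^x$. The measure $\Delta\mu$ follows the same oscillator at both times, in agreement with the descriptions by laws of paths in \cite{Th,CD,CP}. Theorems~\ref{thm-exist} and~\ref{thm-conv} do not distinguish between the two.

\subsection{What the argument does not give}
Like \cite[Theorem~5.6]{GKX}, our convergence theorems have no rate. For Lipschitz data, the stability estimates of \cite{Th,CD} do give rates in their settings. We also do not address the question, raised in \cite{GKX}, of whether absolute continuity of $\nu_0^x$ persists in time.

\end{document}
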